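\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\Sing}{\operatorname{Sing}}
\renewcommand{\tilde}{\widetilde}

\newtheoremstyle{colon}{\bigskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Subvarieties of LCK Oeljeklaus-Toma\\[2mm] manifolds: a proof without density}
\end{center}
\begin{center}
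Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
Ornea and Verbitsky proved that an Oeljeklaus-Toma (OT-) manifold
built from a number field with one complex place has no non-trivial
complex subvarieties. Their proof combines Stokes' formula with a
density theorem for algebraic integers. We show that no density
theorem is needed. Translations by the powers of a suitable unit
produce points of the subvariety which approach a given smooth point
along any prescribed coordinate axis, so that the tangent space at
this point is the whole space.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Subvarieties of OT-manifolds}

Oeljeklaus and Toma \cite{OT} attached compact non-K\"ahler manifolds
of the form $(\H^s\times\C^t)/\Gamma$ to each number field with $s>0$
real and $2t>0$ non-real embeddings. The case $s=t=1$ gives Inoue
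surfaces \cite{I}, which contain no curves. Whenever $t=1$, these
manifolds are locally conformally K\"ahler (LCK), and Ornea and
Verbitsky \cite{OV1} showed that they contain no proper subvarieties of
positive dimension at all.

The proof in \cite{OV1} has two halves. In the first, an exact
semipositive form shows that a subvariety is a union of leaves of the
foliation by the lines $\{z\}\times\C$. In the second, the closures of
these leaves are determined and shown to be Zariski dense. This rests
on the density of the ring of integers in $\R^s$, which is deduced from
the Strong Approximation theorem; the book \cite[\S 22.4]{OV2} takes
the same route. The density statement also has a proof without adeles,
see the Claim following Lemma 2.4 in \cite{OT}. For arbitrary $t$,
OT-manifolds have no curves \cite{V}, and no non-trivial subvarieties
if every unit $u\ne1$ occurring in $\Gamma$ generates the field
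\cite{OVV}. As noted in \cite{OVV}, this hypothesis can fail for $t=1$.

The purpose of this note is to remove the second half of the proof.
We neither use nor reprove the density statement, and we do not look at
the closure of a leaf. Instead, we compute one tangent space.

Here is the idea. Suppose that the lift of a subvariety contains the
line $\{z\}\times\C$ through a smooth point $(z,w)$. A unit $u$ is an
algebraic integer, so $\Gamma$ contains the \emph{translations} by its
powers. If $\lambda_1,\dots,\lambda_s$ are the real conjugates of $u$,
the lift therefore contains the points
\[
(z_1+\lambda_1^k,\dots,z_s+\lambda_s^k,\ w),\qquad k=1,2,\dots
\]
When all $\lambda_j$ are less than $1$ and $\lambda_i$ is the largest,
these points tend to $(z,w)$ in the direction of the $i$-th axis. Every
$i$ occurs for some unit, so the subvariety has full dimension.

The first half of the proof is due to Ornea and Verbitsky. We need only
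one line from it, through a smooth point, and we prove this much in
Section \ref{sec:form}, without the weight bundle of \cite{OV1}. Making
algebraic integers small by taking powers of a unit is a classical
device. What is new, as far as we know, is its use on the tangent
space in Section \ref{sec:main}. Beyond the construction of the
manifolds and the basic properties of analytic sets, the only result
we quote is Stokes' formula, which \cite{OV1} uses as well.

\subsection{Units and the construction of OT-manifolds}

Let $K$ be a number field with real embeddings
$\sigma_1,\dots,\sigma_s$ and non-real embeddings
$\tau_1,\bar\tau_1,\dots,\tau_t,\bar\tau_t$, where $s,t>0$. Put
$\sigma=(\sigma_1,\dots,\sigma_s)$ and $\tau=(\tau_1,\dots,\tau_t)$,
and let $\calo_K$ be the ring of integers. A group $U$ of units of
$\calo_K$, positive under every $\sigma_j$, is {\bf admissible} if the map
\[
\ell(u):=(\log\sigma_1(u),\dots,\log\sigma_s(u))
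\]
sends it isomorphically onto a lattice of rank $s$ in $\R^s$. For
$t=1$, by Dirichlet's unit theorem, these are exactly the subgroups of
finite index in the group of totally positive units.

Let $\H$ be the upper half-plane. We write the points of
$\H^s\times\C^t$ as $(z,w)$, with $z_j=x_j+\sqrt{-1}\,y_j$. The group
$\Gamma:=\calo_K\rtimes U$ acts by
\begin{equation}\label{eq:action}
(z,w)\longmapsto\big(\sigma(u)z+\sigma(a),\ \tau(u)w+\tau(a)\big),
\qquad a\in\calo_K,\ u\in U,
\end{equation}
the products being taken coordinatewise. The map with $u=1$ is denoted
by $T_a$. For admissible $U$, the action is free, properly
discontinuous and cocompact \cite{OT}.

\begin{definition}
The compact connected complex manifold $M:=(\H^s\times\C^t)/\Gamma$ is
the {\bf OT-manifold} of $(K,U)$. A {\bf subvariety} of $M$ is a closed
complex analytic subset $Z$, possibly singular. Its preimage in
$\H^s\times\C^t$ is denoted by $\tilde Z$, and the sets of smooth
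points by $Z_\reg$ and $\tilde Z_\reg$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{OV1}}]\label{thm:intro}
An OT-manifold with $t=1$ has no subvarieties other than itself and
its finite subsets.
\end{theorem}

\begin{pf}
This is Theorem \ref{thm:main} below.
\end{pf}

\begin{corollary}
Every meromorphic function on such a manifold is constant.
\end{corollary}

\begin{pf}
A non-empty polar set would be a proper subvariety of dimension $s>0$.
So the function is holomorphic, and $M$ is compact and connected.
\end{pf}

\section{The semipositive form on an OT-manifold}\label{sec:form}

We recall Stokes' formula for analytic sets, due to Lelong \cite{L}
(see also \cite[Chapter 0, \S2]{GH}). If $Z$ is a compact analytic
subset of pure dimension $m>0$ in a complex manifold, and $\beta$ is a
smooth $(2m-1)$-form on that manifold, then $d\beta$ is integrable on
$Z_\reg$ and $\int_{Z_\reg}d\beta=0$.

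\begin{claim}[cf.\ {\cite[Section 2]{OV1}}]\label{cl:line}
Let $M$ be an OT-manifold with $t=1$, let $Z\subset M$ be an
irreducible subvariety of dimension $m>0$, and let $(z,w)$ be a smooth
point of $\tilde Z$. Then $\{z\}\times\C\subset\tilde Z$.
\end{claim}

\begin{pf}
By \eqref{eq:action}, the $1$-form $\alpha:=\sum_{j=1}^s dx_j/y_j$ is
$\Gamma$-invariant, so it descends to $M$. Its differential
\[
\omega_0:=d\alpha=\sum_{j=1}^s\frac{dx_j\wedge dy_j}{y_j^2}
\]
is a semipositive $(1,1)$-form whose kernel is spanned by
$\partial/\partial w$. Hence $\omega_0^m$ is non-negative on
$\tilde Z_\reg$, and positive wherever $\partial/\partial w$ is not
tangent to $\tilde Z_\reg$. But
\[
\int_{Z_\reg}\omega_0^m=\int_{Z_\reg}d(\alpha\wedge\omega_0^{m-1})=0 .
\]
So $\partial/\partial w$ is everywhere tangent to the manifold
$\tilde Z_\reg$, and its integral curve $(z,w+\zeta)$ stays in
$\tilde Z$ for small $\zeta$. Thus $\tilde Z$ meets the line
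$\{z\}\times\C$ in an analytic subset which is not discrete, that is,
in the whole line.
\end{pf}

\section{Tangent spaces of complex subvarieties}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $M$ be an OT-manifold with $t=1$, and $Z\subset M$ an infinite
subvariety. Then $Z=M$.
\end{theorem}

\begin{pf}
Being compact and infinite, $Z$ has an irreducible component of
positive dimension. Apply Claim \ref{cl:line} to this component, and
then the next proposition, which holds for every $t$.
\end{pf}

\begin{proposition}\label{prop:tangent}
Let $Z$ be a subvariety of an OT-manifold $M$, and let $p=(z,w)$ be a
smooth point of $\tilde Z$ such that $\{z\}\times\C^t\subset\tilde Z$.
Then $Z=M$.
\end{proposition}

\begin{pf}
The complex subspace $T_p\tilde Z\subset\C^s\times\C^t$ contains
$\{0\}\times\C^t$. We show that it also contains the $i$-th coordinate
vector $e_i$, for each $i\le s$.

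The open cone $\{v\in\R^s\mid v_i<0,\ v_j<v_i\text{ for all }j\ne i\}$
contains arbitrarily large balls, so it meets the lattice $\ell(U)$.
This gives $u\in U$ whose real conjugates $\lambda_j:=\sigma_j(u)$
satisfy
\begin{equation}\label{eq:unit}
0<\lambda_i<1,\qquad 0<\lambda_j<\lambda_i\quad\text{for } j\neq i .
\end{equation}
Since $u^k\in\calo_K$ and $\tilde Z$ is $\Gamma$-invariant, $\tilde Z$
contains the points
\[
p_k:=T_{u^k}\big(z,\ w-\tau(u^k)\big)
=p+(\lambda_1^k,\dots,\lambda_s^k,0),\qquad k=1,2,\dots
\]
By \eqref{eq:unit}, we have $p_k\to p$ and
$(p_k-p)/\lambda_i^k\to e_i$. For any holomorphic function $f$ near $p$
which vanishes on $\tilde Z$, it follows that
\[
df_p(e_i)=\lim_{k\to\infty}\frac{f(p_k)-f(p)}{\lambda_i^k}=0 .
\]
Hence $e_i\in T_p\tilde Z$.

So $T_p\tilde Z=\C^{s+t}$. As $p$ is a smooth point, $\tilde Z$
contains a neighbourhood of $p$. An analytic subset of the connected
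manifold $M$ with an interior point is $M$ itself.
\end{pf}

The proof of the theorem is complete. We end with two by-products.

\begin{remark}
Proposition \ref{prop:tangent} also recovers the Zariski density of the
leaves for every $t$ \cite[Proposition 3.2 (ii)]{OV1}. Suppose that
$\tilde Z$ contains $F=\{z\}\times\C^t$. The chain
$Z\supset\Sing Z\supset\Sing\Sing Z\supset\cdots$ ends with the empty
set. Let $Y$ be its last member with $F\subset\tilde Y$. Then $F$
contains a smooth point of $\tilde Y$, so $Y=M$, and hence $Z=M$.
\end{remark}

\begin{remark}
The number field can be dispensed with. Let $\Gamma$ be any group of
biholomorphisms of $\H^s\times\C$, $s>0$, acting freely and properly
discontinuously with compact quotient $M$. Assume that each
$\gamma\in\Gamma$ transforms the first $s$ coordinates by
$z_j\mapsto\lambda_j(\gamma)z_j+b_j(\gamma)$, with
$\lambda_j(\gamma)>0$ and $b_j(\gamma)\in\R$. Then the conclusion of
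Theorem \ref{thm:main} holds for $M$. This includes the Inoue surfaces
$S^+$ and $S^-$ of \cite{I}.

Indeed, Claim \ref{cl:line} is unchanged, and $\Gamma$ permutes the
lines $\{z\}\times\C$. By compactness, the vectors
$(\log\lambda_j(\gamma))_j$ come within a bounded distance of every
point of $\R^s$. So, given $i$, there is $g\in\Gamma$ whose multipliers
$\lambda_j=\lambda_j(g)$ satisfy \eqref{eq:unit}. Let $c\in\R$ be the
fixed point of $g$ in the $i$-th coordinate. Some $\gamma\in\Gamma$
moves $c$, since otherwise $(x_i-c)/y_i$ would be an unbounded
continuous function on $M$. The commutator $h$ of $g$ and $\gamma$ then
acts on $\H^s$ as a translation by a vector $b$ with $b_i\ne0$, and
$g^khg^{-k}$ acts as the translation by $(\lambda_j^kb_j)_j$. Use these
elements in place of $T_{u^k}$: they give points $p_k\in\tilde Z$ with
$(p_k-p)/\lambda_i^k\to b_ie_i$, and the proof ends as before.
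\end{remark}

\end{document}
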